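\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Gf}[1]{\vec{G}_{#1}}
\newcommand{\II}[1]{\mathbb{I}_{#1}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calL}{\mathcal{L}}

\title{Short Proofs for Interval Decomposability of 2D Persistence Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Persistence modules with two parameters need not decompose into intervals. Asashiba, Buchet, Escolar, Nakashima and Yoshiwaki proved that on the equioriented commutative 2D grid every thin indecomposable is nevertheless an interval representation. We give a short direct proof. It rests on one observation about adjacent rows: in a thin module, each bar is attached to at most one bar above it and at most one bar below it. The result extends to any product of two totally ordered sets. We also derive the same authors' decomposability criterion, over any field, from one classical lemma. For intervals, this lemma removes all almost split sequences from their algorithm and improves its complexity bound.
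\end{abstract}

\maketitle

\section{Introduction}

Persistent homology summarizes a one-parameter filtration by a list of intervals. With two parameters the indecomposable modules are in general too complicated to classify, and the interval-decomposable modules form a subclass in which such a summary is still available. One would therefore like to recognize both the interval representations and their direct sums.

Both problems were treated by Asashiba, Buchet, Escolar, Nakashima and Yoshiwaki \cite{ABENY}. Their main structural result \cite[Theorem~4.4]{ABENY} states that an indecomposable representation of the equioriented commutative 2D grid is isomorphic to an interval representation as soon as it is \emph{thin}, that is, has dimension at most one at every vertex. Their proof has three stages. First, intervals are shown to be staircases. Next, the scalars on a staircase are normalized by passing to a second bound quiver, with the vertical arrows reversed. Finally, unwanted zero maps are excluded by contradiction: a curve is grown through zero maps, according to four local patterns, until it separates the grid. The other proof that we know is due to Li and \"Ozayd{\i}n \cite{LO}. It applies to $\mathbb{R}^2$ and proceeds by a case analysis of zigzag paths.

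The main contribution of this note is a simpler proof, given in Section~\ref{sec:grid}. We cut each row into bars and apply commutativity to a single rectangle of height one (Lemma~\ref{lem:bars}). This produces the summands and their staircase shape at the same time, and bases can then be chosen row by row. The proof needs no separating curve, no case analysis, no prior description of the intervals and no cited result. It is independent of Section~\ref{sec:criterion}. The theorem of \cite{LO} follows from it in one paragraph.

We also reprove the results of \cite{ABENY} on recognizing direct sums. In Section~\ref{sec:criterion} we obtain the criterion for $\calS$-decomposability \cite[Theorem~3.1]{ABENY} without quoting the multiplicity formula of \cite{ANY,DM}, and we supply a factor that is needed over general fields. In Section~\ref{sec:algorithm} we compute the multiplicity of an interval from two kernels and one rank. This replaces the projective presentations and almost split sequences of \cite[Section~5]{ABENY}, and saves a factor $\min\{m,n\}^\omega$ in the bound proved there.

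Several ingredients come from earlier work. The inequalities in Lemma~\ref{lem:bars} are the familiar condition for a nonzero morphism between 1D intervals. Stacking the bars of successive rows appears as a heuristic in \cite[Section~5.1]{ABENY}. The graph that we form on the bars is an instance of the graphcodes of Kerber and Russold \cite{KR}, who show that isolated paths in such a graph correspond to interval summands. Our point is that thinness forces every component to be such a path. The arguments of Section~\ref{sec:criterion} are standard in Auslander--Reiten theory \cite{ARS}, and the description of a multiplicity as the rank of a composition pairing is folklore. We claim no novelty for them. Asashiba and Liu \cite{AL} give an explicit rank formula for interval multiplicities, derived from almost split sequences. Polynomial-time tests for interval-decomposability, which avoid listing all intervals, are given in \cite{DKM,KR}.

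\section{Background}

\subsection{Grids and intervals}

Let $K$ be any field, and let $(Q,R)$ be a bound quiver whose algebra $KQ/\langle R\rangle$ is finite-dimensional. Representations of $(Q,R)$ are finite-dimensional, and $\dim M=\sum_x\dim M(x)$. The \emph{support} of $M$ is the set of vertices $x$ with $M(x)\neq0$. We call an arrow $\alpha$ \emph{live} in $M$ if $M(\alpha)\neq0$. In a thin representation, a live arrow carries an isomorphism between one-dimensional spaces.

The \emph{equioriented commutative grid} $\Gf{m,n}$ has vertices $(i,j)$ for $1\le i\le m$ and $1\le j\le n$, horizontal arrows $(i,j)\to(i+1,j)$ and vertical arrows $(i,j)\to(i,j+1)$. All parallel paths are identified. Thus, for $x\le y$ in the product order, all paths from $x$ to $y$ induce the same map $M(x\to y)$.

\begin{definition}
An \emph{interval} of $\Gf{m,n}$ is a nonempty set $I$ of vertices that spans a connected subquiver and is \emph{convex}: if $x\le y\le z$ and $x,z\in I$, then $y\in I$. The \emph{interval representation} $V_I$ has $K$ at the vertices of $I$, identity maps on the arrows between them, and zero elsewhere. We write $\II{m,n}$ for the set of intervals.
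\end{definition}

An endomorphism of a thin representation is a scalar at each vertex of the support, subject only to the scalars agreeing along live arrows. Hence the endomorphism ring is a product of copies of $K$. In particular, $V_I$ is indecomposable, and every thin indecomposable $L$ has $\End(L)=K$.

\subsection{Decomposition theory}\label{subsec:dec}

This subsection is not used in Section~\ref{sec:grid}. Let $\calL$ be a set of representatives of the isomorphism classes of indecomposables. The ring $\End(L)$ is local for each $L\in\calL$, and we put
\[
e_L=\dim_K\bigl(\End(L)/\rad\End(L)\bigr).
\]
Thus $e_L=1$ if $L$ is thin or $K$ is algebraically closed. By the Krull--Schmidt theorem, $M\cong\bigoplus_{L\in\calL}L^{d_M(L)}$ for unique integers $d_M(L)\ge0$.

The criterion of \cite{ABENY} is stated in terms of the source map $L\to{}_LE$ and the sink map $E_L\to L$ of $L\in\calL$ \cite[Chapter~V]{ARS}. We use only the following properties of these maps.
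\begin{itemize}
\item A morphism out of $L$ factors through $L\to{}_LE$ if and only if it is not a section. The cokernel of $L\to{}_LE$ is $\tau^{-1}L$, which is zero for injective $L$.
\item A morphism into $L$ factors through $E_L\to L$ if and only if it is not a retraction. The kernel of $E_L\to L$ is $\tau L$, which is zero for projective $L$.
\end{itemize}
We write $s_X(M)=\dim\Hom(X,M)$ and $t_X(M)=\dim\Hom(M,X)$.

\section{Testing $\calS$-decomposability}\label{sec:criterion}

For $\calS\subseteq\calL$, a representation is \emph{$\calS$-decomposable} if it is isomorphic to a direct sum of members of $\calS$.

\begin{theorem}[cf.\ {\cite[Theorem~3.1]{ABENY}}]\label{thm:criterion}
For $\calS\subseteq\calL$ and a representation $M$ of $(Q,R)$, these conditions are equivalent:
\begin{enumerate}
\item $M$ is $\calS$-decomposable;
\item $\dim M=\sum_{L\in\calS}d_M(L)\dim L$;
\item $\dim M=\sum_{L\in\calS}e_L^{-1}\bigl(s_L(M)-s_{{}_LE}(M)+s_{\tau^{-1}L}(M)\bigr)\dim L$;
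\item $\dim M=\sum_{L\in\calS}e_L^{-1}\bigl(t_L(M)-t_{E_L}(M)+t_{\tau L}(M)\bigr)\dim L$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:sections}
Let $L\in\calL$. The non-sections in $\Hom(L,M)$ form a subspace of codimension $e_Ld_M(L)$. So do the non-retractions in $\Hom(M,L)$.
\end{lemma}

\begin{proof}
Write $M=\bigoplus_iM_i$ with each $M_i$ indecomposable, and let $f=(f_i)\colon L\to M$. If some $f_i$ is an isomorphism, then $f$ is a section. Conversely, if $\sum_ig_if_i=1_L$, then some $g_if_i$ is invertible because $\End(L)$ is local. This $f_i$ is an isomorphism because $M_i$ is indecomposable. So $f$ is a non-section exactly when every $f_i$ is a non-isomorphism. The non-isomorphisms form all of $\Hom(L,M_i)$ if $M_i\not\cong L$, and a subspace of codimension $e_L$ otherwise. Reversing the arrows proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
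The two sides of (2) differ by $\sum_{L\notin\calS}d_M(L)\dim L$, so (1) and (2) are equivalent. In the exact sequence
\[
0\to\Hom(\tau^{-1}L,M)\to\Hom({}_LE,M)\to\Hom(L,M),
\]
the image of the last map is the space of non-sections. By Lemma~\ref{lem:sections}, the sums in (2) and (3) therefore agree term by term. Dually, so do those in (2) and (4).
\end{proof}

For thin indecomposables, the source and sink maps can be dispensed with.

\begin{corollary}\label{cor:pairing}
If $\End(L)=K$, then $d_M(L)$ is the rank of the bilinear form
\[
\Hom(L,M)\times\Hom(M,L)\to K,\qquad(f,g)\mapsto gf.
\]
\end{corollary}

\begin{proof}
A morphism $f$ is a section exactly when $gf\neq0$ for some $g$. So the left kernel of the form is the space of non-sections, and Lemma~\ref{lem:sections} applies with $e_L=1$.
\end{proof}

\begin{remark}
In \cite{ABENY}, conditions (3) and (4) are written with ${}_LE$ and $E_L$ expanded into indecomposables and with the negative terms moved to the left. We keep the differences together, so that only finitely many terms are nonzero even when $\calS$ is infinite.

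The factor $e_L^{-1}$ is absent from \cite{ABENY}. It equals $1$ in the applications made there, but cannot be omitted in general. For example, let $L$ be the representation $\mathbb{R}^2\rightrightarrows\mathbb{R}^2$ of the Kronecker quiver over $\mathbb{R}$ given by the identity and a quarter turn. Then $\End(L)\cong\mathbb{C}$ and $e_L=2$. For $M=L$ and $\calS=\{L\}$, condition (1) holds, while (3) without the factor would read $4=8$.
\end{remark}

\section{Thin representations of the 2D grid}\label{sec:grid}

\subsection{Thin representations are sums of intervals}

Put $[b,d]_j=\{(i,j)\mid b\le i\le d\}$ for $b\le d$. A \emph{staircase} is a union $\bigcup_{j=s}^t[b_j,d_j]_j$ over consecutive rows such that
\[
b_{j+1}\le b_j\le d_{j+1}\le d_j\qquad(s\le j<t).
\]
A staircase is an interval. It is connected because consecutive rows share a column. It is convex because, if $(i,j)\le(i',j')\le(i'',j'')$ and the outer two vertices belong to it, then $b_{j'}\le b_j\le i'\le d_{j''}\le d_{j'}$.

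\begin{theorem}[cf.\ {\cite[Theorem~4.4]{ABENY}}]\label{thm:thin}
Every thin representation $M$ of $\Gf{m,n}$ is isomorphic to $\bigoplus_IV_I$ for a family of pairwise disjoint staircases $I$. In particular, every thin indecomposable is isomorphic to an interval representation.
\end{theorem}

A \emph{bar} of $M$ is a maximal segment $[b,d]_j$ in the support all of whose horizontal arrows are live. The bars partition the support. Two bars are \emph{linked} if a live vertical arrow joins them.

\begin{lemma}\label{lem:bars}
If the bars $A=[b,d]_j$ and $A'=[b',d']_{j+1}$ are linked, then $b'\le b\le d'\le d$. Consequently, each bar is linked to at most one bar above it and at most one bar below it.
\end{lemma}

\begin{proof}
Start at the left end $x=(b,j)$ of $A$, follow $A$ to the live vertical arrow, go up, and follow $A'$ to its right end $y=(d',j+1)$:
\[
\begin{tikzcd}[row sep=1.4em,column sep=1.8em]
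A'\colon & \bullet\arrow[r] & \bullet\arrow[r] & \bullet\arrow[r,Rightarrow] & y & \\
A\colon & & x\arrow[r,Rightarrow]\arrow[u] & \bullet\arrow[r]\arrow[u,Rightarrow] & \bullet\arrow[r]\arrow[u] & \bullet
\end{tikzcd}
\]
All maps on this path are isomorphisms of one-dimensional spaces, so $M(x\to y)\neq0$. By commutativity, \emph{every} path from $x$ to $y$ consists of live arrows. The path that goes up first shows that $(b,j+1)\in A'$, and the path that goes up last shows that $(d',j)\in A$. This gives the inequalities. It also shows that $A$ determines $A'$, as the bar containing $(b,j+1)$, and that $A'$ determines $A$, as the bar containing $(d',j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
By Lemma~\ref{lem:bars}, the links arrange the bars into disjoint chains $A_s,\dots,A_t$, with $A_j=[b_j,d_j]_j$, and the union $I$ of each chain is a staircase. Every live arrow has both ends in the same chain. Hence the spaces $M(x)$ with $x\in I$ form a subrepresentation $M_I$, and $M=\bigoplus_IM_I$.

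To see that $M_I\cong V_I$, we choose nonzero vectors $v_x\in M(x)$, for $x\in I$, that are preserved by all arrows within $I$. A choice at one vertex of a bar extends along the bar by the horizontal isomorphisms and their inverses. Make any such choice on $A_s$. Given the vectors on $A_j$, let $v_{(b_j,j+1)}$ be the image of $v_{(b_j,j)}$, and extend it along $A_{j+1}$. This image is nonzero, since the arrow used begins the path that goes up first in the proof of Lemma~\ref{lem:bars}. For $b_j\le i\le d_{j+1}$, both $v_{(i,j+1)}$ and the image of $v_{(i,j)}$ in $M(i,j+1)$ are equal to
\[
M\bigl((b_j,j)\to(i,j+1)\bigr)\,v_{(b_j,j)}.
\]
So the vertical arrows within $I$ preserve the chosen vectors as well.
\end{proof}

\begin{remark}\label{rem:stairs}
The two preparatory results of \cite[Section~4.1]{ABENY} are now consequences. Applying Theorem~\ref{thm:thin} to $V_I$ shows that every interval is a staircase. A \emph{pre-interval} representation, meaning a thin one whose support is an interval with all arrows live, is indecomposable and hence isomorphic to an interval representation.
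\end{remark}

\subsection{Infinite grids}

For a poset $P$, representations are functors from $P$ to vector spaces. Intervals and the representations $V_I$ are defined as before, with connectedness meaning that any two points are joined by a sequence of successively comparable points of $I$. The following statement contains the theorem of \cite{LO} on thin indecomposables over $\mathbb{R}^2$.

\begin{corollary}
Let $X$ and $Y$ be totally ordered sets. Every thin representation $M$ of $X\times Y$ is isomorphic to a direct sum of interval representations.
\end{corollary}

\begin{proof}
Form a graph on the support by joining $x<y$ whenever $M(x\to y)\neq0$. Then $M=\bigoplus_IM_I$ over the components $I$ of this graph. Any finite set of points lies in a finite grid $F=X'\times Y'$. By Theorem~\ref{thm:thin}, $M|_F\cong\bigoplus_JV_J$ with the $J$ disjoint, so a walk of the graph with all vertices in $F$ stays in a single $J$.

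Suppose that $x\le y\le z$ with $x,z\in I$. Take $F$ to contain $y$ and a walk from $x$ to $z$. Convexity of $J$ gives $M(x\to y)\neq0$, so $y\in I$. Thus $I$ is an interval, and the case $y=z$ shows that all maps within $I$ are nonzero. Next, take $F$ to contain a given closed walk. The composite of the maps and inverse maps around the walk is the identity, because this holds in $V_J$. Transporting one nonzero vector along walks therefore gives a well-defined isomorphism $V_I\cong M_I$.
\end{proof}

\section{Algorithm and computational complexity}\label{sec:algorithm}

Let $M$ be a nonzero representation of $\Gf{m,n}$, not necessarily thin, given by matrices. Put $D=\dim M$. Field operations and index operations have unit cost. Fix $\omega>2$ such that $N\times N$ matrices can be multiplied in time $O(N^\omega)$. The rank and a basis of the kernel of such a matrix can then also be found in time $O(N^\omega)$ \cite{IMH}.

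\begin{proposition}\label{prop:cost}
For $I\in\II{m,n}$, the multiplicity $d_M(V_I)$ can be computed in time $O(D^\omega+mn)$.
\end{proposition}

\begin{proof}
A morphism $f\colon V_I\to M$ is a family of vectors $u_x\in M(x)$, zero outside $I$, such that
\[
M(\alpha)u_x=u_y\qquad\text{for all arrows }\alpha\colon x\to y\text{ with }x\in I.
\]
A morphism $g\colon M\to V_I$ is a family of linear forms $\varphi_x$ on $M(x)$, zero outside $I$, such that
\[
\varphi_yM(\alpha)=\varphi_x\qquad\text{for all arrows }\alpha\colon x\to y\text{ with }y\in I.
\]
Each vertex has at most two incoming and two outgoing arrows. So each system has at most $D$ scalar unknowns and $2D$ scalar equations, and can be written down in time $O(D^2+mn)$. Compute bases $(u^k)$ and $(\varphi^l)$ of the two solution spaces, and fix $p\in I$. The composite $gf$ is the scalar $\varphi_p(u_p)$. By Corollary~\ref{cor:pairing},
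\[
d_M(V_I)=\operatorname{rank}\bigl(\varphi^l_p(u^k_p)\bigr)_{l,k}.
\]
The two kernels, the matrix product and the rank each cost $O(D^\omega)$.
\end{proof}

\begin{theorem}\label{thm:cost}
Whether $M$ is interval-decomposable can be decided in time
\[
O\bigl((D^\omega+mn)\,\#\II{m,n}\bigr).
\]
\end{theorem}

\begin{proof}
By Remark~\ref{rem:stairs}, the intervals are exactly the staircases. List them by choosing the bottom row and adding one row at a time, at a cost of $O(n)$ per staircase. Compute each $d_M(V_I)$ by Proposition~\ref{prop:cost}, and test condition (2) of Theorem~\ref{thm:criterion}.
\end{proof}

The bound in \cite[Section~5]{ABENY} is $O\bigl(z^\omega(D^\omega+mn)\,\#\II{m,n}\bigr)$ with $z=\min\{m,n\}$. By Theorem~\ref{thm:thin}, the same test decides whether $M$ is a direct sum of thin representations.

\section{Conclusion}

Thin representations of the 2D grid split into intervals because their bars can neither branch nor merge from one row to the next. The argument uses the fact that a bar has a single left end and a single right end. A layer of a 3D grid has no such property, and the theorem is indeed false there \cite[Section~4.2]{ABENY}. Corollary~\ref{cor:pairing}, on the other hand, holds for every bound quiver considered here, so it computes interval multiplicities with any number of parameters.

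\end{document}
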